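\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Completeness of polynomials in crescents]
{Completeness of polynomials in crescents with nonsmooth boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30E10, 30H20, 30C85}
\keywords{Bergman space, polynomial approximation, crescent, harmonic measure}

\begin{abstract}
We study the density of polynomials in the Bergman spaces $A^p$ of a crescent. If the logarithmic integral of its width against harmonic measure diverges, then polynomials are dense for every finite $p$, with no assumption on the boundary. This condition is also necessary when the inner boundary is a bi-H\"older curve, for instance a quasicircle. For general crescents the answer depends on $p$, and we find all sets of exponents that occur. In particular, there is a crescent with rectifiable boundary in which polynomials are dense for every $p<2$, but not for $p=2$.
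\end{abstract}
\maketitle

\section{Introduction}

Let $U\subset G$ be bounded Jordan domains whose boundaries have exactly one common point $a$. The simply connected domain $\Omega:=G\setminus\ov U$ is called a {\em crescent}. For $1\le p<\infty$, the Bergman space $A^p(\Omega)$ consists of the analytic functions in $\Omega$ with
$$\|f\|_p:=\left(\int_\Omega|f|^p\,dA\right)^{1/p}<\infty,$$
where $dA$ is area measure. We are interested in the set
$$I(\Omega):=\{p\in[1,\infty):\ \text{polynomials are dense in }A^p(\Omega)\}.$$
Fix $z_0\in U$, let $\omega$ be the harmonic measure of $U$ at $z_0$, and put $\delta(z):=\dist(z,\partial G)$.

In a Jordan domain, and more generally in a Carath\'eodory domain, polynomials are dense for all $p$. This goes back to Carleman, Farrell and Markushevich (see \cite[Ch.~4]{CF}). Keldysh \cite{Ke} discovered in 1939 that in a crescent they may or may not be dense, according to how thin it is near $a$. The problem of finding the right metric condition was taken up by Dzhrbashyan and Shaginyan (see \cite{Me}), by Maz'ya and Havin \cite{MH}, and by Brennan \cite{Br1}. When $\partial U$ is sufficiently smooth, their work shows that density is equivalent, for each $p$, to
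\begin{equation}\label{div}
\int_{\partial U}\log\delta\,d\omega=-\infty .
\end{equation}

For an arbitrary inner boundary, Brennan proved the sufficiency of (\ref{div}) when $p<3$ in \cite{Br1}, and when $p<3+\tau$, for some $\tau>0$, in \cite{Br2}. The restriction arises because the derivative of the conformal mapping of $U$ onto a disk is required to lie in $L^p(U)$. His conjecture that this holds for all $p<4$ was recently proved in \cite{OAI}, and a shorter proof was given by Binder, Ivrii, Prause and Smirnov \cite{BIPS}. The exponent $4$ is sharp there, so this approach leaves open the case $p\ge4$. (Our account of \cite{MH,Br1,Br2} is from memory. No result of these papers is used in the proofs.)

We show that (\ref{div}) is sufficient in every crescent for every finite $p$, and that it is necessary for a class of inner boundaries that includes all quasicircles. The criteria above do not involve $p$, which raises the question whether density can depend on the exponent at all. We show that it can, and we describe all possible sets $I(\Omega)$. We know of no earlier example of a crescent with this behavior.

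As usual in this subject (cf. \cite{Th,Br3}), we work with point evaluations. We call $z_0$ a {\em bounded point evaluation} for the exponent $p$ if there is a constant $C$ such that
\begin{equation}\label{bpe}
|P(z_0)|\le C\|P\|_p\quad\text{for all polynomials }P.
\end{equation}
This happens exactly when $p\notin I(\Omega)$; see Lemma \ref{dual}.

\section{Completeness and Incompleteness Results}

Our first result requires nothing of the two Jordan curves. They may even have positive area.

\begin{thm}\label{thmA}
If a crescent $\Omega$ satisfies {\rm(\ref{div})}, then polynomials are dense in $A^p(\Omega)$ for every $p\in[1,\infty)$.
\end{thm}

Let $\D$ be the unit disk and $\T:=\partial\D$. We call a Jordan curve {\em bi-H\"older} if it has a parametrization $\gamma$ satisfying
\begin{equation}\label{bih}
C^{-1}|s-t|^{1/\alpha}\le|\gamma(s)-\gamma(t)|\le C|s-t|^{\alpha},\quad s,t\in\T,
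\end{equation}
for some $C>0$ and $\alpha\in(0,1]$. Examples are quasicircles, curves that are locally graphs of H\"older functions, and piecewise smooth curves with cusps of finite order.

\begin{thm}\label{thmB}
Suppose that $\partial U$ is bi-H\"older, and let $1\le p<\infty$. Then polynomials are dense in $A^p(\Omega)$ if and only if {\rm(\ref{div})} holds.
\end{thm}

The outer curve is still arbitrary here. Without a hypothesis on the inner curve the picture changes.

\begin{thm}\label{thmC}
Let $2\le p_0<\infty$, and let $I$ be either $[1,p_0)$ or $[1,p_0]$. There is a crescent $\Omega$ with $I(\Omega)=I$, such that $G=\D$ and $\partial U$ is a rectifiable curve of class $C^\infty$ away from the point of contact.
\end{thm}

A short argument with the Ohsawa--Takegoshi theorem excludes thresholds below $2$, so the list is complete.

\begin{cor}\label{corD}
The sets that occur as $I(\Omega)$ for a crescent $\Omega$ are precisely $\emptyset$, $[1,\infty)$, and the intervals $[1,p_0)$ and $[1,p_0]$ with $2\le p_0<\infty$.
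\end{cor}

\begin{rem}
By Theorem \ref{thmA}, the integral in (\ref{div}) converges for the crescents of Theorem \ref{thmC}. Thus ``bi-H\"older'' cannot be replaced by ``rectifiable'' in Theorem \ref{thmB}, for any $p$. Moreover, no condition independent of $p$ can characterize density in all crescents. We do not obtain a $p$-dependent criterion valid for all of them.
\end{rem}

\section{Boundary Decay and Uniqueness for Analytic Sobolev Functions}

Theorem \ref{thmA} rests on an estimate that holds in every bounded simply connected domain. It uses only the behavior of the conformal mapping along almost every radius, rather than its largest distortion. This is why the exponent $4$ plays no role.

\begin{thm}\label{thmE}
Let $\varphi$ map $\D$ conformally onto a bounded domain $V$. Let $E$ be a nonempty closed set disjoint from $V$, and put $\delta_E(z):=\dist(z,E)$. Suppose that $F$ is analytic in $V$ and
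\begin{equation}\label{sob}
\int_V\left(|F'|^q+|F|^q\delta_E^{-s}\right)dA<\infty
\end{equation}
for some $q>1$ and $s>1$. Then there are $\eta>0$ and a function $N\ge1$ with $\log N\in L^1(\T)$ such that, for almost every $\xi\in\T$,
\begin{equation}\label{decay}
|F(\varphi(\rho\xi))|\le N(\xi)\,\max\{\delta_E(\varphi(\rho\xi)),\,1-\rho\}^{\eta},\quad 0\le\rho<1 .
\end{equation}
\end{thm}

\begin{cor}\label{corF}
If, in addition, the integral of $\log\delta_E$ against the harmonic measure of $V$ equals $-\infty$, then $F\equiv0$.
\end{cor}

\section{Proofs}

We write $B(z,r)$ for the open disk with center $z$ and radius $r$. The letters $C$ and $c$ stand for positive constants that may change from line to line.

\begin{lem}\label{layer}
Let $F\in W^{1,q}_{loc}(\C)$, $1<q<\infty$, with $\nabla F\in L^q(\C)$. If $F$ vanishes in one of the two complementary components of a Jordan curve $L$, then
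$$\int_{\dist(z,L)<t}|F|^q\,dA\le Ct^q\quad\text{for all small }t>0.$$
\end{lem}

\begin{proof}
There is $r_0>0$ such that every circle of radius $r<r_0$ centered on $L$ meets the component where $F=0$. Fix a center $\zeta\in L$. For almost every $r<r_0$, the function $F$ is absolutely continuous on the circle $|z-\zeta|=r$ and vanishes on an arc of it. So the integral of $|F|^q$ over this circle is at most $(2\pi r)^q$ times that of $|\nabla F|^q$. Hence
$$\int_{B(\zeta,2t)}|F|^q\,dA\le(4\pi t)^q\int_{B(\zeta,2t)}|\nabla F|^q\,dA,\quad 2t<r_0 .$$
Now sum over a maximal $t$-separated set of points $\zeta\in L$. The disks have bounded overlap and cover the $t$-neighborhood of $L$.
\end{proof}

Let $p'$ be the exponent conjugate to $p$. We call $g\in L^{p'}(\Omega)$ an {\em annihilator} if $\int_\Omega Pg\,dA=0$ for all polynomials $P$. Its Cauchy transform
$$F_g(z):=\int_\Omega\frac{g(\zeta)}{\zeta-z}\,dA(\zeta)$$
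satisfies $\bar\partial F_g=-\pi g$, is analytic in $U$, and vanishes outside $\ov G$. If $p>1$, then $\nabla F_g\in L^{p'}(\C)$ by the Calder\'on--Zygmund theorem. The next lemma is standard (cf. \cite{Br1}); for $p=1$ its proof uses the Ahlfors cutoff, as in Bers \cite{Be}.

\begin{lem}\label{dual}
For $1\le p<\infty$ the following are equivalent:

{\rm(a)} $p\in I(\Omega)$;

{\rm(b)} $F_g\equiv0$ in $U$ for every annihilator $g\in L^{p'}(\Omega)$;

{\rm(c)} $z_0$ is not a bounded point evaluation for the exponent $p$.

\noindent In particular, $p\in I(\Omega)$ implies $[1,p]\subset I(\Omega)$.
\end{lem}

\begin{proof}
If (\ref{bpe}) holds, then $P(z_0)=\int_\Omega Pk\,dA$ for some $k\in L^{p'}(\Omega)$, and $g=(\zeta-z_0)k$ is an annihilator with $F_g(z_0)=1$. Conversely, let $F_g\not\equiv0$ in $U$, and let $n\ge0$ be its order of vanishing at $z_0$. Expanding $P$ about $z_0$ gives
$$\int_\Omega\frac{P(\zeta)g(\zeta)}{(\zeta-z_0)^{n+1}}\,dA(\zeta)=P(z_0)\frac{F_g^{(n)}(z_0)}{n!},$$
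which implies (\ref{bpe}). Thus (b) and (c) are equivalent. Also (a) implies (b), since $1/(\zeta-z)$ belongs to $A^p(\Omega)$ for $z\in U$.

Assume (b), let $g$ be an annihilator, and let $f\in A^p(\Omega)$. For a Lipschitz function $\chi$ with compact support in $\Omega$,
\begin{equation}\label{parts}
\pi\int_\Omega f\chi g\,dA=\int_\Omega fF_g\,\bar\partial\chi\,dA .
\end{equation}
Put $d(z):=\dist(z,\partial\Omega)$. If $p>1$, take $\chi=\min\{1,(2d/t-1)^+\}$. By Lemma \ref{layer} for $\partial U$ and $\partial G$, the right side of (\ref{parts}) is bounded by $C$ times the $L^p$ norm of $f$ over $\{d<t\}$. It therefore tends to $0$ with $t$.

If $p=1$, then $F_g$ has modulus of continuity $O(t\log(1/t))$ and vanishes on $\partial\Omega$, so $|F_g|\le Cd\log(1/d)$ near $\partial\Omega$. Let $\chi$ decrease from $1$ to $0$, linearly in $\log\log(1/d)$, as this quantity goes from $n$ to $n+1$. Then $|F_g\bar\partial\chi|\le C$, and the right side of (\ref{parts}) tends to $0$ as $n\to\infty$.

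In both cases $\int_\Omega fg\,dA=0$, and (a) follows from the Hahn--Banach theorem. The last assertion follows from (c) and H\"older's inequality.
\end{proof}

The following lemma is a weak quantitative form of Makarov's law of the iterated logarithm \cite{Ma}.

\begin{lem}\label{mak}
Let $\varphi$ be univalent in $\D$, let $\eta>0$, and put
$$\Lambda(\xi):=\sup_{0\le\rho<1}(1-\rho)^\eta\max\{|\varphi'(\rho\xi)|,|\varphi'(\rho\xi)|^{-1}\}\ge1 .$$
Then $\log\Lambda\in L^1(\T)$.
\end{lem}

\begin{proof}
The function $f=\log(\varphi'/\varphi'(0))$ satisfies $f(0)=0$ and $(1-|z|^2)|f'(z)|\le6$. For such functions Makarov's moment inequality (see \cite[Theorem 8.9]{Po}) states that
$$\int_\T|f(\rho\xi)|^{2k}|d\xi|\le C_k\left(\log\frac{e}{1-\rho}\right)^k,\quad k=1,2,\ldots.$$
Let $\rho_n=1-2^{-n}$ and $c=\eta\log2$. The oscillation of $f$ on the segments $[\rho_n\xi,\rho_{n+1}\xi]$ is uniformly bounded, so
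$$\log\Lambda(\xi)\le C+\sum_{n\ge1}\big(|f(\rho_n\xi)|-cn\big)^+\le C+\sum_{n\ge1}\frac{|f(\rho_n\xi)|^6}{(cn)^5}.$$
The integral of the $n$-th term is $O(n^{-2})$.
\end{proof}

\begin{lem}\label{geom}
Let $\partial U$ be bi-H\"older, and let $\varphi:\ov\D\to\ov U$ be a Riemann map with $\varphi(0)=z_0$. There are $b\ge1$ and $\beta,r_0\in(0,1)$ such that, for $\zeta\in\partial U$ and $0<r<r_0$:

{\rm(i)} the set $B(\zeta,r)\setminus\ov U$ contains a disk of radius $r^b$;

{\rm(ii)} $|\varphi^{-1}(w)-\varphi^{-1}(\zeta)|\le r^\beta$ for $w\in\ov U\cap B(\zeta,r)$.
\end{lem}

\begin{proof}
(i) We may assume that $\zeta=\gamma(1)$. Let $L_+$ and $L_-$ be the images under $\gamma$ of the closed upper and lower half circles. For small $r$, the circle $|z-\zeta|=r/2$ separates $\zeta$ from $\gamma(-1)$. Hence one of its arcs is a crosscut of the exterior of $U$ that separates these two points, and this arc joins $L_+$ to $L_-$. It contains a point $w$ at the same distance $d$ from $L_+$ and $L_-$.

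If $d<r/4$, the nearest points $\gamma(s_\pm)\in L_\pm$ satisfy $r/4<|\gamma(s_\pm)-\zeta|<r$. By (\ref{bih}), $cr^{1/\alpha}\le|s_\pm-1|\le Cr^\alpha$. As $s_+$ and $s_-$ lie on opposite sides of $1$, we get $|s_+-s_-|\ge cr^{1/\alpha}$, and so $2d\ge cr^{1/\alpha^2}$. The disk $B(w,\min\{d,r/4\})$ proves (i) with $b=1+\alpha^{-2}$.

(ii) By continuity we may take $w\in U$. We use two standard consequences of Beurling's projection theorem (see \cite[Ch.~III]{GM}). The harmonic measure of $\partial U\setminus B(\zeta,t)$ at $w$ is at most $C(|w-\zeta|/t)^{1/2}$, and $\omega(B(\zeta,t))\le Ct^{1/2}$.

By (\ref{bih}), the set $\partial U\cap B(\zeta,\sqrt r)$ lies in an arc $J\subset\partial U$ of diameter at most $Cr^{\alpha^2/2}$. Thus the arc $\varphi^{-1}(J)$ has length at most $Cr^{\alpha^2/4}$, and for small $r$ its harmonic measure at $z=\varphi^{-1}(w)$ is at least $1/2$. Since the Poisson kernel is at most $2/|z-\xi|$, the point $z$ is within $Cr^{\alpha^2/4}$ of this arc. This proves (ii) with $\beta=\alpha^2/5$.
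\end{proof}

The last two lemmas prepare the construction for Theorem \ref{thmC}. For $m\ge4$ we set
\begin{equation}\label{Lm}
L_m:=\begin{cases}p_0m-\sqrt m,&\text{if }I=[1,p_0),\\ p_0m+\sqrt m,&\text{if }I=[1,p_0].\end{cases}
\end{equation}
The integers $k_m$ below will be multiplicities of zeros. It is here that the assumption $p_0\ge2$ is essential.

\begin{lem}\label{arith}
Let $p\in I$, $n\ge4$ and $T\ge0$. There are integers $k_m\ge0$, $m>n$, only finitely many of them nonzero, such that the numbers $V_m:=T+2\sum_{n<l\le m}k_l$ satisfy
\begin{equation}\label{adm}
(1+1/m)V_m+1\le(k_m+2/p)L_m,\quad m>n .
\end{equation}
\end{lem}

\begin{proof}
Put $t_m=1+1/m$, and note that $L_m-2t_m\ge m/2$. Given $V_{m-1}$, inequality (\ref{adm}) reads
$$k_m(L_m-2t_m)\ge t_mV_{m-1}+1-2L_m/p .$$
Starting from $V_n=T$, let $k_m$ be the least nonnegative integer that satisfies it. Since $p\le p_0$ and $p_0\ge2$, we have
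$$k_m\le1-\frac2{p_0}+\frac{t_mV_{m-1}+1}{L_m-2t_m},$$
whether or not $k_m=0$. If $V_{m-1}\le2(m-1)K$ with $K\ge1$, it follows that
$$k_m\le K\left(1-\frac2{p_0}\right)+\frac{2K}{p_0}(1+Cm^{-1/2})\le K(1+Cm^{-1/2}),$$
where $C$ depends only on $p_0$. Hence $V_m\le2mK(1+Cm^{-3/2})$. The product of the factors $1+Cm^{-3/2}$ converges, so $V_m=O(m)$ and the sequence $k_m$ is bounded.

Suppose that $j:=\limsup k_m\ge1$. Then $V_{m-1}\le2jm+O(1)$. If we try the value $j-1$ in place of $k_m$, the left side of (\ref{adm}) is at most $2jm+O(1)$. On the other hand,
$$(j-1+2/p)L_m-2jm\to+\infty .$$
Indeed, $(j-1+2/p)p_0\ge2j$, with strict inequality if $p<p_0$, while for $p=p_0$ we have the plus sign in (\ref{Lm}). Minimality now gives $k_m\le j-1$ for all large $m$, a contradiction. Thus $j=0$.
\end{proof}

Let $\HH:=\{w=x+iy:x>0\}$ and $w_0:=3-3i$.

\begin{lem}\label{runge}
For $R\ge100$ and $\eps>0$, there is an entire function $Q$ with $Q(w_0)=1$, such that $|Q|\le\eps$ on the strip $0\le x\le1$ and on the sector
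$$X(R):=\{re^{i\theta}:\ 0\le r\le2R,\ -\pi/6\le\theta\le\pi/2\},$$
and $|Q(w)|\le Ae^{Tx}$ in $\HH$ for some constants $A,T\ge0$.
\end{lem}

\begin{proof}
Consider the path that goes from $w_0$ down to $3-3Ri$ and then horizontally to the right. It misses the strip and $X(R)$. The map $w\mapsto e^{w/R}$ is injective for $|y|\le3R$, so it takes this path to a path from $e^{w_0/R}$ to infinity that misses the compact set
$$Y:=\{|\zeta|\le e^{1/R}\}\cup\{e^{w/R}:w\in X(R)\}.$$
By Runge's theorem there is a polynomial $P$ with $P(e^{w_0/R})=1$ and $|P|\le\eps$ on $Y$. Take $Q(w)=P(e^{w/R})$.
\end{proof}

\medskip\noindent{\bf Proof of Theorem \ref{thmA}.}
By Lemma \ref{dual} we may assume that $p>1$. Let $q=p'$, let $g\in L^q(\Omega)$ be an annihilator, and put $F=F_g$. Then $F'\in L^q(U)$. Lemma \ref{layer} for $\partial G$ gives
$$\int_{\delta<2^{-k}}|F|^q\,dA\le C2^{-kq}$$
for large $k$. Summing over $k$, we find that $|F|^q\delta^{-s}$ is integrable over $U$ for $1<s<q$. Corollary \ref{corF}, which is proved independently at the end of this section, shows that $F\equiv0$ in $U$. Now apply Lemma \ref{dual}.
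\hfill\qed

\medskip\noindent{\bf Proof of Theorem \ref{thmB}.}
In view of Theorem \ref{thmA} and Lemma \ref{dual}, it suffices to assume that the integral in (\ref{div}) converges and to prove (\ref{bpe}) for $p=1$. After scaling, $\delta\le1/4$ in $G$. Let $\varphi,b,\beta$ be as in Lemma \ref{geom}, and define
$$\kappa(\xi):=\min_{\xi'\in\T}\big(\delta(\varphi(\xi'))+|\xi-\xi'|\big),\qquad\ell(\xi):=\log\frac1{\kappa(\xi)}>1 .$$
The function $\kappa$ is $1$-Lipschitz, does not exceed $\delta\circ\varphi$, and vanishes only at $\varphi^{-1}(a)$.

We first check that $\ell\in L^1(\T)$. By (\ref{bih}), for each $k\ge2$ there is a set $Z_k\subset\T$ of $N_k\le C2^{k/\alpha}$ points such that $\varphi$ maps each complementary arc onto a set of diameter at most $2^{-k-1}$. If $2^{-k}\le\delta(\varphi(\xi))<2^{1-k}$, then
$$\kappa(\xi)\ge\min\{2^{-k-1},\dist(\xi,Z_k)\}.$$
With $t_k:=2^{-k-1}/N_k$, this gives
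$$\ell(\xi)\le\log\frac1{t_k}+\log^+\frac{t_k}{\dist(\xi,Z_k)} .$$
The first term is at most $C\log(1/\delta(\varphi(\xi)))$, which is integrable. The integral of the second over $\T$ is at most $CN_kt_k\le C2^{-k}$, which is summable in $k$. So $\ell$ is integrable.

Define $H$ on $\ov U\setminus\{a\}$ by letting $H\circ\varphi$ equal $\ell$ on $\T$ and the Poisson integral of $\ell$ in $\D$. For $\zeta=\varphi(\xi)\in\partial U\setminus\{a\}$ put
$$r_\zeta:=\kappa(\xi)^\nu=e^{-\nu H(\zeta)},$$
where $\nu$ is a large constant. Then $8r_\zeta<r_0$ and $B(\zeta,8r_\zeta)\subset G$. We claim that
\begin{equation}\label{slow}
H(w)\le H(\zeta)+\eps,\quad w\in\ov U\cap B(\zeta,8r_\zeta),
\end{equation}
where $\eps=C4^{-\beta\nu/3}$ and $C$ does not depend on $\nu$ or $\zeta$.

To see this, let $\tau=(8r_\zeta)^{\beta/3}$, so that $\tau\le\kappa(\xi)/2$ for large $\nu$. By Lemma \ref{geom}(ii), the point $z=\varphi^{-1}(w)$ satisfies $|z-\xi|\le\tau^3$. For $|\xi'-\xi|\le\tau$ we have $\ell(\xi')\le\ell(\xi)+2\tau/\kappa(\xi)$. For the other $\xi'$, the Poisson kernel $(1-|z|^2)/|z-\xi'|^2$ is at most $8\tau$. Therefore
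$$H(w)-H(\zeta)\le2\tau/\kappa(\xi)+8\tau H(z_0)\le C\kappa(\xi)^{\beta\nu/3-1},$$
and (\ref{slow}) follows because $\kappa\le1/4$. We now fix $\nu$ so large that also $\eps<1/(10b\nu)$, and set $K:=4(b+1)\nu$.

Let $P$ be a polynomial with $\|P\|_1=1$, and let $u=\log|P|$. The mean value inequality gives
\begin{equation}\label{mean}
u(w)\le2\log(1/d)\quad\text{whenever }B(w,d)\subset\Omega .
\end{equation}
The number
$$M:=\sup\{u(w)-KH(\zeta):\ \zeta\in\partial U\setminus\{a\},\ |w-\zeta|\le r_\zeta\}$$
is finite, and $u\le M+KH$ on $\ov U\setminus\{a\}$ by subharmonicity. It is enough to show that $M<0$, since then $u(z_0)\le KH(z_0)$.

Suppose that $M\ge0$. Fix $\zeta\in\partial U\setminus\{a\}$ and write $r=r_\zeta$, $h=H(\zeta)$. Then
\begin{equation}\label{big}
u(w)\le M+K(h+\eps),\quad w\in B(\zeta,4r).
\end{equation}
For $w\in\ov U$ this follows from (\ref{slow}). Otherwise, let $\zeta'$ be a point of $\partial U$ nearest to $w$. As $|\zeta'-\zeta|<8r$, we have $H(\zeta')\le h+\eps\le2h$, and so $r_{\zeta'}\ge r^2$. If $|w-\zeta'|\le r_{\zeta'}$, then (\ref{big}) follows from the definition of $M$. If not, then $B(w,r^2)\subset\Omega$, and (\ref{mean}) gives $u(w)\le4\nu h\le Kh$.

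By Lemma \ref{geom}(i) there is a disk $B(w_1,r^b)\subset\Omega\cap B(\zeta,r)$. For $|w-w_1|\le r^{b+1}$ we obtain from (\ref{mean}) that $u(w)\le2(b+1)\nu h=Kh/2$. Apply the three circles theorem with center $w_1$ and radii $r^{b+1}$, $2r$, $3r$. The weight of the inner circle is
$$\theta=\frac{\log(3/2)}{\log3+b\nu h}\ge\frac1{5b\nu h}.$$
Hence, for $|w-\zeta|\le r$,
$$u(w)\le\frac{\theta Kh}2+(1-\theta)\big(M+K(h+\eps)\big)\le M+Kh-K\left(\frac1{10b\nu}-\eps\right).$$
The quantity subtracted is positive and independent of $\zeta$ and $w$. This contradicts the definition of $M$.
\hfill\qed

\medskip\noindent{\bf Proof of Theorem \ref{thmC}.}
We build the crescent in $\HH$ and transfer it to $\D$ by $z=(w-1)/(w+1)$. Area measure becomes $d\mu=4|w+1|^{-4}dA(w)$, all norms below are taken with respect to $\mu$, and $w_0$ corresponds to $z_0$.

The domain will consist of a thin collar along the imaginary axis, clusters of very small disks, and channels that join the disks to the collar. Making new parts of a domain too thin to affect finitely many functions chosen earlier is a device of Keldysh \cite{Ke}; see also the proof of Theorem 2.2 in \cite{AP}. The residue argument in the last step is modelled on the use of entire functions in weighted approximation on discrete subsets of the line (cf. \cite{BS}).

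\smallskip
{\em Step 1. Building blocks.} Let $R_3=10$. Integers $R_m\ge10R_{m-1}$, $m\ge4$, will be chosen in Step 2. Writing $R=R_m$, $\rho=1/(4m)$ and $\psi(w)=(R-w)/(R+w)$, we put
$$\beta_m:=\frac{\psi^R-\rho^R}{1+\rho^R},\qquad h_m(w):=e^{2w}\beta_m(w),\qquad g_m(w):=\exp\left(-\frac{w^2}{m(R+w)}\right).$$
The function $\beta_m$ has $R$ simple zeros. They lie on the circle $|\psi|=\rho$, within distance $2R/(4m-1)$ of the point $R$, and their mutual distances are at least $2R\rho\sin(\pi/R)\ge1/m$. Let $D_m$ be the union of the open disks of radius
$$r_m:=e^{-L_mR_m}$$
about these zeros. The disks have disjoint closures, $D_m\subset B(R_m,R_m/m)$, and $\mu(D_m)\le r_m^2$.

In $B(R,R/4)$ we have $|\psi|^{R-1}/6\le|\beta_m'|\le1$. Consequently,
\begin{equation}\label{h}
|h_m|\le e^{2x}\ \text{ in }\HH,\qquad|h_m|\le e^{2x}r_m\ \text{ in }D_m,
\end{equation}
and
\begin{equation}\label{hder}
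|\beta_m'(v)|\ge(4m)^{-R_m}\quad\text{at every zero $v$ of }\beta_m .
\end{equation}

Next, let $\sigma_m(t):=Rt^2/(m(R^2+t^2))$. In $\HH$ we have
$$m\log|g_m(w)|=-x+R\,\Re\frac w{R+w}=\frac{R|w|^2-x(2Rx+|w|^2)}{|R+w|^2},$$
with $0\le\Re\,(w/(R+w))\le1$ and $R^2+|w|^2\le|R+w|^2\le2(R^2+|w|^2)$. It follows that
\begin{equation}\label{g1}
-x/m\le\log|g_m(w)|\le\min\{\sigma_m(|w|),\,(R_m-x)/m\},\quad w\in\HH,
\end{equation}
\begin{equation}\label{g2}
\log|g_m(w)|\ge\sigma_m(|w|)/4-1/R_m,\quad0\le x\le1 .
\end{equation}

For fixed $m$, both $h_m$ and $g_m$ tend to $1$ uniformly on compact sets as $R\to\infty$. Moreover, for $0\le x\le1$ we have $|\psi|^R\ge(1-4x/R)^{R/2}\ge1-2x$, so that
$$\frac{1-2x-\rho^R}{1+\rho^R}\le|h_m(w)|\le e^{2x}.$$
Hence $|h_m|\to1$ uniformly on the unbounded set $S_0:=\{0\le x\le1/(1+y^2)\}$ as well.

\smallskip
{\em Step 2. Choice of the parameters.} Let $p_n=p_0$ if $p_0\in I$, and $p_n=p_0-1/n$ otherwise. As soon as $R_n$, $n\ge4$, is known, Lemma \ref{runge} with $R=R_n$ and $\eps=1/n$ gives $Q_n,A_n,T_n$. Lemma \ref{arith} with $p=p_n$ and $T=T_n$ then gives numbers $k_{n,m}$ and $V_{n,m}$ for all $m>n$. These do not depend on the later radii.

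Suppose that $R_3,\ldots,R_{m-1}$ have been chosen, and put
$$\eps_m:=2^{-m}\Big(1+\sum_{4\le n<m}k_{n,m}\Big)^{-1}.$$
We take $R_m\ge10R_{m-1}$ so large that $A_ne^{-R_m}\le2^{-m}$ for $4\le n<m$, and
\begin{equation}\label{near}
\begin{aligned}
\big|\log|h_m|\big|&\le\eps_m\quad\text{on }S_0\cup\{|w|\le2R_{m-1}\},\\
\big|\log|g_m|\big|&\le\eps_m\quad\text{on }\{|w|\le2R_{m-1}\}.
\end{aligned}
\end{equation}

With all $R_m$ fixed, consider the finite products
$$f_n:=Q_n\prod_{m>n}h_m^{k_{n,m}},\quad n\ge4 .$$
By (\ref{near}),
\begin{equation}\label{f1}
|f_n(w_0)|\ge1/e,\qquad|f_n|\le e/n\quad\text{on }S_0\cup X(R_n).
\end{equation}
On $D_m$, $m>n$, we use (\ref{h}) for the factors with index at most $m$, and (\ref{near}) for the others. This gives $|f_n|\le eA_n\exp(V_{n,m}x)\,r_m^{k_{n,m}}$. Since $x\le(1+1/m)R_m$ there and $\mu(D_m)\le r_m^2$, inequality (\ref{adm}) yields
\begin{equation}\label{f2}
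\|f_n\|_{L^{p_n}(D_m)}\le eA_ne^{-R_m}\le e\,2^{-m},\quad m>n .
\end{equation}

\smallskip
{\em Step 3. The domain.} The function $\sigma:=\sum_{m\ge4}\sigma_m$ is even and real analytic. For $t>0$ we have $0\le\sigma_m'(t)\le\frac12\min\{t/R_m,R_m/t\}$, so $0\le\sigma'(t)\le2$ and $\sigma(t)\le2t$. Put
$$\lambda(y):=\frac{e^{-\sigma(y)}}{1+y^2},\qquad S:=\{0<x<\lambda(y)\}\subset S_0,$$
and note that $|\lambda'|\le3\lambda$.

The sets $X_m:=\{R_m/2<|w|<2R_m,\ -\pi/6<\arg w<\pi/2\}$ are disjoint, and $D_m\subset X_m$. In $X_m$, draw a simple piecewise smooth arc of length $O(R_m)$ that first runs through all the zeros of $\beta_m$ along their circle, and then leads to the curve $x=\lambda(y)$. We take it to meet this curve only at its endpoint, and each disk of $D_m$ in a single subarc. Now replace a short piece of the curve near that endpoint by a $C^\infty$ detour in $X_m$, of length $O(R_m)$, that goes closely around the arc and the disks.

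Doing this for all $m$, we obtain a simple $C^\infty$ curve in $\HH$ with both ends at infinity. Let $\Omega^*$ be the domain between it and the imaginary axis. Then
$$\Omega^*=S\cup\bigcup_{m\ge4}(D_m\cup E_m),$$
where the sets $E_m\subset X_m$ have areas as small as we please. We choose the detours so that
\begin{equation}\label{f3}
\mu(E_m)\le r_m^2,\qquad\|f_n\|_{L^{p_n}(E_m)}\le2^{-m}\quad\text{for }4\le n<m .
\end{equation}
The image $\Omega$ of $\Omega^*$ is a crescent with $G=\D$ and $a=1$, and the image of $w_0$ lies in $U$. The $m$-th detour has length $O(1/R_m)$ in the $z$-plane, so $\partial U$ is rectifiable.

\smallskip
{\em Step 4. Density for $p\in I$.} Suppose, on the contrary, that
\begin{equation}\label{bpew}
|f(w_0)|\le C\|f\|_p
\end{equation}
for all polynomials $f$ in $z$. A bounded analytic function in $\D$ is a bounded pointwise limit of polynomials. So (\ref{bpew}) holds for all bounded analytic $f$ in $\HH$.

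It also holds, with the same constant, for every analytic $f$ with $|f|\le Ae^{Tx}$ in $\HH$. Indeed, for each $N\ge4$ choose $N'$ with $\sum_{m=N}^{N'}1/m\ge pT$. By (\ref{g1}), each function $f\prod_{m=N}^{N'}g_m^{1/p}$ is bounded in $\HH$, and its modulus is at most $A\exp(Tx+\sigma(|w|)/p)$. These functions tend to $f$ pointwise as $N\to\infty$. Dominated convergence applies because
$$\int_{\Omega^*}e^{pTx+\sigma(|w|)}d\mu\le C\int_{-\infty}^\infty\frac{dy}{1+y^2}+2\sum_{m\ge4}e^{(2pT+4-2L_m)R_m}<\infty .$$

By (\ref{h}), we may therefore use (\ref{bpew}) for $f_n$. But (\ref{f1}), (\ref{f2}) and (\ref{f3}) show that $\|f_n\|_{p_n}\to0$. Since $p\le p_n$ for large $n$, also $\|f_n\|_p\to0$, while $|f_n(w_0)|\ge1/e$. This contradiction and Lemma \ref{dual} give $I\subset I(\Omega)$.

\smallskip
{\em Step 5. A bounded point evaluation for $p\notin I$.} Now $p\ge2$, and (\ref{Lm}) gives
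\begin{equation}\label{gap}
2L_m/p-2m\le-c\sqrt m\quad\text{for all large }m .
\end{equation}
Let $f$ be a polynomial in $z$, regarded as a bounded function of $w$. If $B(w,r)\subset\Omega^*$ and $r\le1$, the mean value inequality gives
\begin{equation}\label{meanw}
|f(w)|\le C|w+1|^2r^{-2/p}\|f\|_p .
\end{equation}
Let $\Gamma$ be the curve $x=\lambda(y)/2$, and put
$$\Phi_M(w):=(w+1)^{-5}\prod_{m=4}^M\frac1{h_m(w)g_m(w)^4}.$$
The poles of $\Phi_M$ in $\HH$ are the zeros of $\beta_4,\ldots,\beta_M$. They are simple and lie to the right of $\Gamma$. For fixed $m$ and large $|w|$ we have $|\beta_m|\ge1/2$, and then $|h_mg_m^4|\ge1/2$ by (\ref{g1}). Thus $\Phi_M(w)=O(|w|^{-5})$ at infinity in $\HH$, and the residue theorem yields
\begin{equation}\label{res}
|f(w_0)\Phi_M(w_0)|\le\frac1{2\pi}\int_\Gamma\frac{|f\Phi_M|}{|w-w_0|}|dw|+\sum_{m=4}^M\ \sum_{\beta_m(v)=0}\frac{|f(v)\Res_v\Phi_M|}{|v-w_0|}.
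\end{equation}
In what follows the constants do not depend on $M$ or $f$. By (\ref{near}), $|\Phi_M(w_0)|\ge c$.

On $\Gamma\subset S_0$ we obtain from (\ref{near}) and (\ref{g2}) that
$$|\Phi_M(w)|\le C|w+1|^{-5}\exp\Big(-\sum_{m=4}^M\sigma_m(|w|)\Big).$$
Since $|\lambda'|\le3\lambda$, the disk $B(w,\lambda(y)/10)$ lies in $S$ for $w\in\Gamma$. So (\ref{meanw}) gives $|f(w)|\le C|w+1|^4e^{\sigma(|w|)}\|f\|_p$ on $\Gamma$. As $f$ is bounded, dominated convergence shows that the upper limit of the integral in (\ref{res}), as $M\to\infty$, is at most
$$C\int_\Gamma|f(w)|\,|w+1|^{-6}e^{-\sigma(|w|)}|dw|\le C\|f\|_p .$$

Let $v$ be a zero of $\beta_m$, so that $(1-1/m)R_m\le\Re v\le|v|\le2R_m$. We estimate the factors of $\Res_v\Phi_M$.
\begin{itemize}
\item The factors with index $l>m$ contribute at most $C$, by (\ref{near}).
\item The exponentials in $h_4,\ldots,h_m$ contribute $\exp(-2(m-3)\Re v)$.
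\item The factors $g_l^{-4}$, $l\le m$, contribute at most $\exp(8R_m\log m)$, by (\ref{g1}).
\item For $l<m$ we have $|R_l-v|\ge|R_l+v|/2$, and hence $|\beta_l(v)|\ge e^{-R_l}$. These factors contribute at most $e^{R_m}$.
\end{itemize}
Together with (\ref{hder}), this gives
$$|\Res_v\Phi_M|\le C|v+1|^{-5}\exp\big(-R_m(2m-C\log m)\big).$$
Using (\ref{meanw}) with $r=r_m$, we bound the double sum in (\ref{res}) by
$$C\|f\|_p\sum_{m\ge4}R_m\exp\big(R_m(2L_m/p-2m+C\log m)\big).$$
The series converges by (\ref{gap}). Hence (\ref{bpew}) holds, and $p\notin I(\Omega)$.
\hfill\qed

\medskip\noindent{\bf Proof of Corollary \ref{corD}.}
For the crescent between two tangent circles, $I(\Omega)=\emptyset$ by Theorem \ref{thmB}. If $G=\D$ and $\partial U$ is the smooth curve $\xi\,(1-\frac12\exp(-|\xi-1|^{-2}))$, $\xi\in\T$, then $\omega$ is comparable to arclength and $I(\Omega)=[1,\infty)$ by Theorem \ref{thmA}. The other sets in the list occur by Theorem \ref{thmC}.

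By Lemma \ref{dual}, it remains to show that $1\in I(\Omega)$ implies $p\in I(\Omega)$ for $1<p<2$. Fix a disk $B\supset\ov G$. The Ohsawa--Takegoshi theorem \cite{OT}, in the case of a single point, gives a constant $C$ with the following property. For every subharmonic $u$ in $B$ with $u(z_0)=0$, there is an analytic $f$ in $B$ with $f(z_0)=1$ and $\int_B|f|^2e^{-u}dA\le C$. We combine this with H\"older's inequality, as Berndtsson and P\u aun \cite{BP} do for $L^p$ extension.

Let $P$ be a polynomial with $P(z_0)=1$, and take $u=\frac{2-p}p\log|P|$. Then
$$\int_\Omega|f|^pdA\le\left(\int_\Omega|f|^2e^{-u}dA\right)^{p/2}\left(\int_\Omega|P|\,dA\right)^{1-p/2}\le C\|P\|_1^{1-p/2}.$$
By Lemma \ref{dual}, $\|P\|_1$ can be made arbitrarily small. Since $f$ is a uniform limit of polynomials on $\ov G$, inequality (\ref{bpe}) fails for the exponent $p$.
\hfill\qed

\medskip\noindent{\bf Proof of Theorem \ref{thmE}.}
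After scaling, $\delta_E\le1$ in $V$. We may then decrease $s$ so that $1<s\le q$. Put $\eta:=(s-1)/(4q)<1/4$, and let $\Lambda$ be as in Lemma \ref{mak}. Denote the integrand in (\ref{sob}) by $W$, and define
$$J(\xi):=1+\int_{|\zeta-\xi|<3(1-|\zeta|)}W(\varphi(\zeta))\,|\varphi'(\zeta)|^2\,\frac{dA(\zeta)}{1-|\zeta|},\quad\xi\in\T .$$
For a given $\zeta$, the points $\xi$ with $|\zeta-\xi|<3(1-|\zeta|)$ form a set of length at most $C(1-|\zeta|)$. So $J\in L^1(\T)$ by Fubini's theorem and (\ref{sob}). Fix $\xi$ for which $J=J(\xi)$ and $\Lambda=\Lambda(\xi)$ are finite.

Let $z=(1-t)\xi$, $0<t\le1$. The disk $B(z,t/2)$ lies in the region of integration above, and $1-|\zeta|\le3t/2$ in it. By Koebe's theorem, its image contains the disk of radius $t|\varphi'(z)|/8$ about $\varphi(z)$. The latter disk lies in $V$, so $\delta_E\le2\delta_E(\varphi(z))$ there. The mean value inequality for $|F'|^q$ and $|F|^q$ now gives
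$$W(\varphi(z))\le CJ\,t^{-1}|\varphi'(z)|^{-2}.$$
Since $|\varphi'(z)|^{\pm1}\le\Lambda t^{-\eta}$ and $|1-2/q|\le1$, we obtain
\begin{equation}\label{e1}
|(F\circ\varphi)'(z)|\le CJ^{1/q}\Lambda\,t^{-1/q-\eta},
\end{equation}
\begin{equation}\label{e2}
|F(\varphi(z))|\le CJ^{1/q}\Lambda^2\,\delta_E(\varphi(z))^{s/q}\,t^{-1/q-2\eta}.
\end{equation}

Put $\tau:=\max\{\delta_E(\varphi(z)),t\}\le1$ and $z':=(1-\tau)\xi$. Integrating $|\varphi'|$ along the radius, we get $|\varphi(z)-\varphi(z')|\le2\Lambda\tau^{1-\eta}$, and hence $\delta_E(\varphi(z'))\le3\Lambda\tau^{1-\eta}$. Estimate (\ref{e2}) at the point $z'$ gives
$$|F(\varphi(z'))|\le CJ^{1/q}\Lambda^3\,\tau^{(s-1)/q-3\eta}=CJ^{1/q}\Lambda^3\tau^\eta .$$
As $1-1/q\ge4\eta$, integration of (\ref{e1}) from $z'$ to $z$ gives
$$|F(\varphi(z))-F(\varphi(z'))|\le CJ^{1/q}\Lambda\,\tau^{1-1/q-\eta}\le CJ^{1/q}\Lambda\,\tau^\eta .$$
Thus (\ref{decay}) holds with $N=CJ^{1/q}\Lambda^3$, and $\log N\in L^1(\T)$ by Lemma \ref{mak}.
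\hfill\qed

\medskip\noindent{\bf Proof of Corollary \ref{corF}.}
By (\ref{decay}),
$$\int_\T\log|F(\varphi(\rho\xi))|\,|d\xi|\le C+\eta\int_\T\log\max\{\delta_E(\varphi(\rho\xi)),1-\rho\}\,|d\xi| .$$
The last integrand is bounded above, and as $\rho\to1$ it tends almost everywhere to $\log\delta_E(\varphi(\xi))$, where $\varphi(\xi)$ is the radial limit. Harmonic measure at $\varphi(0)$ is the image of normalized arclength under these radial limits. So the right side tends to $-\infty$ by Fatou's lemma. If $F\not\equiv0$, the left side is finite for $0<\rho<1$ and nondecreasing in $\rho$, which is impossible.
\hfill\qed

\end{document}
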